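\documentclass{amsart}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The known unirationality constructions for del Pezzo surfaces of degree two do not apply when the given rational point lies above a hyperflex of the branch curve. In characteristic zero, we prove unirationality for two families of such surfaces. One is defined by a single equation on the moduli, the other by a condition on the Galois action on the bitangents. We deduce that a smooth quartic double solid with a rational point is unirational, unless the point lies above a star point of the branch surface through which infinitely many symmetric plane sections pass.
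\end{abstract}

\title[Del Pezzo surfaces of degree two with a rational hyperflex]{Unirationality of del Pezzo surfaces of degree two with a rational hyperflex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A variety over a field $k$ is \textit{unirational} if some projective space admits a dominant rational map to it over $k$. It is an old question whether every del Pezzo surface with a rational point has this property. This paper concerns degree $2$, and $k$ always has characteristic zero.

A \textit{del Pezzo surface of degree $2$} is a double cover $\pi\colon X\to\PP^2$ branched along a smooth quartic curve $B$. A \textit{hyperflex} of $B$ is a point at which the tangent line has contact of order $4$. If $B$ has a rational hyperflex, then the point above it is rational, and $X$ has an affine equation
\begin{equation}\label{eq:normal}
w^2=x^3+(p_2t^2+p_5t+p_8)\,x+at^4+p_6t^2+p_9t+p_{12},\qquad a\neq 0,
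\end{equation}
with that point at infinity. Our first main result is the following.

\begin{theorem}\label{T:surfaces}
Let $X$ be a del Pezzo surface of degree $2$ over a field $k$ of characteristic zero, given by \eqref{eq:normal}. Then $X$ is unirational in each of the following cases.
\begin{enumerate}
\item We have $p_5=0$, $p_9\neq0$, and $(p_2,p_8)\neq(0,0)$.
\item The right-hand side of \eqref{eq:normal} equals $aQ^2+G$ for some $Q,G\in k[t,x]$, where $Q-t^2$ has degree at most $1$, and the cubic curve $G=0$ is geometrically a union of three lines with no common point in $\PP^2$.
\end{enumerate}
\end{theorem}

Case (1) imposes one equation on the moduli of $X$, and assumes nothing about the Galois action on the exceptional curves. It includes the surfaces $w^2=x^3+bx+g(t)$ with $b\neq0$, where $g$ is a quartic polynomial that no translation of $t$ makes even. In case (2) the three lines are bitangents of $B$, which the Galois group may permute. Both cases are stable under quadratic twists of $\pi$.

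In degree at least $3$ a rational point always implies unirationality, by work of Segre, Manin, Koll\'ar and Pieropan \cite{Seg43,Man86,Kol02,Pie12}. In degree $2$, Salgado, Testa and V\'arilly-Alvarado extended a construction of Manin to all rational points that lie neither above $B$ nor on four exceptional curves \cite[Corollary~3.3]{STVA14}. Festi and van Luijk then finished the case of finite fields \cite{FvL16}. Recently Gao treated the points on four exceptional curves \cite{Gao26}, and Shramov treated the points above $B$ whose image is neither a hyperflex nor a fixed point of an involution of $B$ \cite{Shr26}. Theorem~\ref{T:surfaces} addresses the first of the two cases that Shramov leaves open. It does not settle that case: we have no result for the general surface \eqref{eq:normal}. See Remark~\ref{R:left}.

One dimension higher, the equation $p_5=0$ can usually be arranged by choosing a suitable plane section. A \textit{quartic double solid}, or del Pezzo threefold of degree $2$, is a double cover $\pi\colon X\to\PP^3$ branched along a smooth quartic surface $B$. A point $b\in B$ is a \textit{star point} if the tangent plane at $b$ meets $B$ in a cone with vertex $b$. We call a plane $\Pi$ through $b$ \textit{symmetric at $b$} if some projective involution of $\Pi$ fixes $b$ and preserves $B\cap\Pi$.

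\begin{theorem}\label{T:solids}
Let $\pi\colon X\to\PP^3$ be a quartic double solid over a field $k$ of characteristic zero, with branch surface $B$, and let $P\in X(k)$. Then the following statements hold.
\begin{enumerate}
\item If $\pi(P)$ is not a star point of $B$, then $X$ is unirational.
\item If $\pi(P)$ is a star point of $B$, and only finitely many planes defined over $k$ are symmetric at $\pi(P)$, then $X$ is unirational.
\end{enumerate}
\end{theorem}

Part (1) follows quickly from the theorems of Gao and Shramov. The substance is in part (2), where every smooth plane section through $\pi(P)$ has a hyperflex at that point.

Our method is to find polynomial substitutions that reduce the equation of $X$ to a linear equation in one unknown. This idea is classical, and Ulas \cite{Ula07} and Salgado and van Luijk \cite{SvL14} applied it to rational elliptic surfaces. The new step is the choice of the threefold in which the substitution is made. We write $X$ as $w^2=aQ^2+G$ and view it as the divisor $\sigma=Q$ in the cubic threefold $w^2=a\sigma^2+G$. We construct curves in this threefold that meet $X$ in one affine point. They are parametrised by a cubic surface in case (1) of Theorem~\ref{T:surfaces}, and by an intersection of two quadrics in case (2). Both parameter spaces have an evident smooth rational point.

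Section~\ref{S:basic} sets up the equations. The two theorems are proved in Sections~\ref{S:first} and~\ref{S:second}.

\section{Double covers branched along a quartic}\label{S:basic}

Let $n\in\{2,3\}$, and let $X$ be given by $w^2=F$, where $F$ defines a smooth quartic $B\subset\PP^n$. Suppose that $b$ is a rational point of $B$. Choose coordinates $x,z,t_1,\dots,t_{n-1}$ such that $x$ is the only one that does not vanish at $b$, and such that $z=0$ is the tangent hyperplane at $b$. After scaling $z$ we have
\begin{equation}\label{eq:F}
F=x^3z+F_2x^2+F_3x+F_4,
\end{equation}
where $F_i$ is a form of degree $i$ in $z$ and the $t_j$. Let $q_i$ be the restriction of $F_i$ to $z=0$.

The point $b$ is a hyperflex (for $n=2$) or a star point (for $n=3$) exactly when $q_2=q_3=0$. In that case the substitution $x\mapsto x-F_2/(3z)$ removes the term in $x^2$. Setting $z=1$ gives
\begin{equation}\label{eq:star}
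w^2=x^3+fx+g,\qquad f,g\in k[t_1,\dots,t_{n-1}],\quad \deg f\le2,\quad \deg g=4.
\end{equation}
Here $g$ has degree exactly $4$ because $z$ does not divide $F$. For $n=2$, a translation of $t=t_1$ yields \eqref{eq:normal}. For $n=3$, the quartic part $g_4$ of $g$ is squarefree. Indeed, on the line in $z=0$ defined by a multiple root of $g_4$, all partial derivatives of $F$ except $\partial F/\partial z$ would vanish identically, and $B$ would have a singular point.

From now on $Q$ denotes a polynomial
\[
Q=t^2+\delta t+\beta x+\gamma .
\]
Suppose that $p_5=0$ in \eqref{eq:normal}. Completing the square in $t^2$ and translating $x$ puts the equation in the form
\begin{equation}\label{eq:cusp}
w^2=aQ^2+x^3+bx+c+dt,\qquad\text{with}\quad \beta=\frac{p_2}{2a},\quad d=p_9 ,
\end{equation}
for some $b,c\in k$. If $p_2=0$, then no translation is needed and $b=p_8$. So in case (1) of Theorem~\ref{T:surfaces} we have $d\ne0$ and $(b,\beta)\neq(0,0)$.

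\section{Proof of the first main theorem}\label{S:first}

We use three known criteria.

\begin{lemma}\label{L:known}
Each of the following surfaces over $k$ is unirational.
\begin{enumerate}
\item A del Pezzo surface of degree $2$ that receives a nonconstant morphism from $\PP^1_k$.
\item A geometrically integral cubic surface that is not a cone and has a smooth rational point.
\item A geometrically integral complete intersection of two quadrics in $\PP^4$ that is not a cone and has a smooth rational point.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Theorem~3.2]{STVA14}, \cite[Theorem~1.2]{Kol02}, and \cite[Proposition~2.3]{CSS87}, respectively.
\end{proof}

Consider an affine surface $S\colon w^2=aQ^2+G(t,x)$ with $a\neq0$, which need not be smooth. Suppose that, over some field extension, we have polynomials
\begin{equation}\label{eq:shape}
\begin{aligned}
t&=eT+t_0, &\qquad \sigma&=\sigma_2T^2+\sigma_1T+\sigma_0,\\
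x&=u^2T^2+v, & w&=u^3T^3+w_2T^2+w_1T+w_0
\end{aligned}
\end{equation}
in a variable $T$ that satisfy
\begin{equation}\label{eq:conditions}
w^2=a\sigma^2+G(t,x)\qquad\text{and}\qquad \sigma_2=e^2+\beta u^2 .
\end{equation}
The second condition gives $Q(t,x)-\sigma=\rho_1T+\rho_0$, with
\[
\rho_1=2et_0+\delta e-\sigma_1,\qquad \rho_0=t_0^2+\delta t_0+\beta v+\gamma-\sigma_0 .
\]
If $\rho_1\neq0$, then the value of $(t,x,w)$ at $T=-\rho_0/\rho_1$ is a point of $S$. We call it the \textit{residual point}. The next lemma will show that this construction does not degenerate. The \textit{pole order} of a Laurent series is minus its valuation.

\begin{lemma}\label{L:poles}
Suppose that the coefficients in \eqref{eq:shape} lie in $\kbar((\eta))$ and satisfy \eqref{eq:conditions}, that $e,u\in\kbar^\times$, and that $S$ is defined over $\kbar$. Assume that $t_0$ has pole order $N>0$, and that the pole order is
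\begin{itemize}
\item less than $N$ for $\sigma_1$ and $w_2$,
\item less than $2N$ for $v$, $\sigma_0$ and $w_1$,
\item less than $3N$ for $w_0$.
\end{itemize}
Then $\rho_1\neq0$, and the coordinates $t$ and $w$ of the residual point have pole orders $N$ and $3N$.
\end{lemma}
\begin{proof}
The leading terms of $\rho_1$ and $\rho_0$ are those of $2et_0$ and $t_0^2$. Hence $T=-\rho_0/\rho_1$ has the leading term of $-t_0/(2e)$. It follows that $t$ has the leading term of $t_0/2$, and $w$ that of $u^3T^3$.
\end{proof}

Case (1) rests on the following identity.

\begin{lemma}\label{L:identity}
Let $K$ be a field of characteristic zero and let $G=x^3+bx+c+dt$, where $a,b,c,d,\beta\in K$ and $ad\neq0$. Suppose that $n,r,e\in K$ satisfy $e^2+\beta\neq0$ and
\begin{equation}\label{eq:cubic}
r\,(3n^2+ar^2+b)=d\,e\,(e^2+\beta).
\end{equation}
Set $u=1$, $w_2=0$, and
\begin{gather*}
\sigma_2=e^2+\beta,\qquad \sigma_1=r,\qquad v=2n-a\sigma_2^2,\qquad w_1=3n-a\sigma_2^2,\qquad w_0=ar\sigma_2,\\
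\sigma_0=\frac{w_1^2-ar^2-3v^2-b}{2a\sigma_2},\qquad
t_0=\frac{w_0^2-a\sigma_0^2-v^3-bv-c}{d}.
\end{gather*}
Then the polynomials \eqref{eq:shape} satisfy \eqref{eq:conditions}.
\end{lemma}
\begin{proof}
We must show that $H=w^2-a\sigma^2-x^3-bx-c$ equals $d(eT+t_0)$. It has degree at most $4$ in $T$. Its coefficients of $T^4$, $T^3$ and $T^2$ are
\[
2w_1-a\sigma_2^2-3v,\qquad 2w_0-2ar\sigma_2,\qquad w_1^2-ar^2-2a\sigma_2\sigma_0-3v^2-b,
\]
and all three vanish. Its constant term is $dt_0$. Its coefficient of $T$ is $h=2w_1w_0-2ar\sigma_0$, so
\[
\sigma_2h=r\,(2a\sigma_2^2w_1-w_1^2+3v^2+ar^2+b).
\]
With $A=a\sigma_2^2$, the first three terms in parentheses add up to
\[
2A(3n-A)-(3n-A)^2+3(2n-A)^2=3n^2 .
\]
By \eqref{eq:cubic} we therefore have $\sigma_2h=de\sigma_2$, that is, $h=de$.
\end{proof}

\begin{lemma}\label{L:branch}
Fix $a,b,c,d,\beta,\gamma,\delta,e\in\kbar$ with $ade(e^2+\beta)\neq0$. Then \eqref{eq:cubic} has a solution $n,r\in\kbar((\eta))$ for which the polynomials of Lemma~\ref{L:identity} satisfy the hypotheses of Lemma~\ref{L:poles}.
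\end{lemma}
\begin{proof}
Take $n=\eta^{-1}$. Multiplying \eqref{eq:cubic} by $\eta^2$ and applying Hensel's lemma gives a solution $r\in\eta^2\kbar[[\eta]]$. Then $\sigma_1$ and $w_0$ have no pole, while $v$ and $w_1$ have pole order $1$. The leading term of $\sigma_0$ is $-3n^2/(2a\sigma_2)$. Hence $\sigma_0$ has pole order $2$ and $t_0$ has pole order $N=4$.
\end{proof}

\begin{proposition}\label{P:cusp}
Let $S$ be given by \eqref{eq:cusp} over $k$, with $ad\neq0$ and $(b,\beta)\neq(0,0)$. Then there is a nonconstant rational map $\PP^1_k\dashrightarrow S$ along which $w$ is not identically zero.
\end{proposition}
\begin{proof}
Let $Y\subset\PP^3$ be the cubic surface
\[
r\,(3n^2+ar^2+bz^2)-d\,e\,(e^2+\beta z^2)=0 .
\]
It is geometrically integral, because the equation expresses $n^2$ as a rational function with a simple pole along $r=0$. The partial derivatives of the left-hand side are
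\[
6nr,\qquad 3n^2+3ar^2+bz^2,\qquad -d(3e^2+\beta z^2),\qquad 2z(br-d\beta e).
\]
They are linearly independent since $(b,\beta)\neq(0,0)$, so $Y$ is not a cone. The rational point $r=e=z=0$ is smooth. Thus $Y$ is unirational by Lemma~\ref{L:known}(2).

Apply Lemma~\ref{L:identity} to the generic point of $Y$, in the chart $z=1$. All coefficients in that lemma are regular where $e^2+\beta\neq0$. By Lemmas~\ref{L:branch} and~\ref{L:poles}, this open set has a $\kbar((\eta))$-point at which $\rho_1\neq0$, and whose residual point has $t\notin\kbar$ and $w\neq0$. So the residual point defines a rational map $Y\dashrightarrow S$ over $k$ along which $t$ is nonconstant and $w$ is nonzero. We compose it with a dominant map $\PP^2\dashrightarrow Y$ and restrict to a general line defined over $k$.
\end{proof}

In case (2), the polynomial $G$ is a norm from a cubic algebra. We choose the substitution so that each linear factor of $G$ becomes a norm from $k[\theta]/(\theta^2-a)$.

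\begin{proposition}\label{P:triangle}
Let $M$ be an \'etale $k$-algebra of degree $3$ with basis $1,\lambda,\mu$. Let $S$ be given by
\[
w^2=aQ^2+\N_{M/k}(x-\lambda t-\mu),\qquad a\neq0 .
\]
Then there is a nonconstant rational map $\PP^1_k\dashrightarrow S$.
\end{proposition}
\begin{proof}
Let $\varphi\colon M\to k$ be the linear form with $\varphi(1)=\varphi(\lambda)=0$ and $\varphi(\mu)=1$. In the projective space with coordinates $W\in M$, $u$ and $z$, define $Y$ by
\begin{equation}\label{eq:quadrics}
a\varphi(W^2)=\varphi(\lambda^2)z^2+4u^2,\qquad u\Tr W=2z^2+2\beta u^2 .
\end{equation}

We first show that $Y$ is unirational. Identify $M\otimes\kbar$ with $\kbar^3$ and write $\varphi(W^2)=\sum\alpha_iW_i^2$. The $\alpha_i$ sum to zero and are not all zero, so at most one of them vanishes. If $\alpha_3=0$, then $\alpha_1=-\alpha_2$ and $\lambda_1=\lambda_2$, so $\varphi(\lambda^2)=0$. Note also that $\Tr W=W_1+W_2+W_3$ does not divide any nonzero diagonal quadratic form.

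Set $L=\tfrac12\Tr W-\beta u$. Then $Y$ is the double cover $z^2=uL$ of the quadric surface
\[
a\varphi(W^2)=\varphi(\lambda^2)\,uL+4u^2 .
\]
By the previous paragraph, this quadric has rank at least $3$, and the plane $u=0$ cuts it in a reduced conic with no component in $L=0$. Hence $u/L$ is not a square on the quadric over $\kbar$, and $Y$ is geometrically integral.

A vector in the radical of both forms in \eqref{eq:quadrics} has $u=z=\Tr W=0$ and $\alpha_iW_i=0$ for all $i$, so it is zero. Thus $Y$ is not a cone. At the rational point $(W,u,z)=(1,0,0)$, the differentials of the two equations are $2a\varphi(dW)$ and $3\,du$, so this point is smooth. Lemma~\ref{L:known}(3) now shows that $Y$ is unirational.

Next we work in the chart $z=1$, where $u$ is invertible. By the first equation in \eqref{eq:quadrics}, there are regular functions $t_0$ and $v$ on this chart with
\begin{equation}\label{eq:t0v}
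aW^2=\lambda^2+4u^2(\mu+t_0\lambda-v).
\end{equation}
Put $t=T+t_0$ and $x=u^2T^2+v$. Then
\[
x-\lambda t-\mu=\Bigl(uT-\frac{\lambda}{2u}\Bigr)^2-a\Bigl(\frac{W}{2u}\Bigr)^2 .
\]
Adjoin a formal element $\theta$ with $\theta^2=a$, and define polynomials $w$ and $\sigma$ in $T$ by
\[
w+\sigma\theta=\N_{M/k}\Bigl(uT+\frac{\theta W-\lambda}{2u}\Bigr).
\]
Multiplying by the conjugate under $\theta\mapsto-\theta$ gives $w^2-a\sigma^2=\N_{M/k}(x-\lambda t-\mu)$. The polynomials have the shape \eqref{eq:shape} with $e=1$. The second equation in \eqref{eq:quadrics} gives $\sigma_2=\tfrac12u\Tr W=1+\beta u^2$. So \eqref{eq:conditions} holds.

It remains to find a point of $Y$ to which Lemma~\ref{L:poles} applies. The locus $u=z=1$ in $Y$ is an affine plane conic, possibly degenerate, because $\varphi(W^2)$ is not identically zero on $\Tr W=0$. A branch at infinity of this curve gives a $\kbar((\eta))$-point
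\[
W=W_\infty\eta^{-m}+\cdots,\qquad m>0,\quad W_\infty\neq0,\quad \Tr W_\infty=0 .
\]
Three square roots of the same nonzero number cannot sum to zero, so $W_\infty^2$ is not a scalar. By \eqref{eq:t0v}, the series $t_0$ therefore has pole order exactly $N=2m$, and $v$ has pole order at most $2m$.

As polynomials in $W$, the coefficients $\sigma_1,\sigma_0,w_2,w_1,w_0$ have degrees at most $1,3,0,2,2$. Their pole orders are thus at most $m,3m,0,2m,2m$, and Lemma~\ref{L:poles} applies. So the residual point defines a nonconstant rational map $Y\dashrightarrow S$ over $k$. We conclude as in Proposition~\ref{P:cusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surfaces}]
In case (1), the surface has an equation \eqref{eq:cusp} to which Proposition~\ref{P:cusp} applies.

In case (2), the cubic $G$ is monic in $x$, so its three lines have equations $x=\lambda_it+\mu_i$. Let $M$ be the \'etale algebra that corresponds to the Galois set of these lines. The $\lambda_i$ and $\mu_i$ define elements $\lambda,\mu\in M$ with $G=\N_{M/k}(x-\lambda t-\mu)$. Since the lines have no common point, the elements $1,\lambda,\mu$ form a basis of $M$. So Proposition~\ref{P:triangle} applies.

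In both cases we obtain a nonconstant morphism $\PP^1_k\to X$, and $X$ is unirational by Lemma~\ref{L:known}(1).
\end{proof}

\section{Proof of the second main theorem}\label{S:second}

We need the results of Gao and Shramov in the following form.

\begin{theorem}\label{T:GS}
Let $\pi\colon X\to\PP^2$ be a del Pezzo surface of degree $2$ over a field of characteristic zero, with branch curve $B$ and a rational point $P$. Then $X$ is unirational in each of the following cases.
\begin{enumerate}
\item The point $\pi(P)$ does not lie on $B$.
\item The point $\pi(P)$ lies on $B$, is not a hyperflex, and is not fixed by any involution of $B$ over the algebraic closure.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Corollary~2]{Gao26} and \cite[Theorem~1.3]{Shr26}.
\end{proof}

\begin{lemma}\label{L:off}
A quartic double solid $w^2=F$ over $k$ that has a rational point with $w\neq0$ is unirational.
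\end{lemma}
\begin{proof}
Choose a line over $k$ through the image of the point that meets $B$ transversally. By Bertini's theorem, the generic plane containing this line meets $B$ in a smooth curve. Its preimage is a del Pezzo surface of degree $2$ over a rational function field $k(s)$, with the same function field as the threefold. It is unirational over $k(s)$ by Theorem~\ref{T:GS}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:solids}]
By Lemma~\ref{L:off}, it suffices to find a rational point with $w\neq0$. We may assume that $\pi(P)$ lies on $B$, and we write $F$ as in \eqref{eq:F}.

\medskip
\noindent\textit{Part (1).}
The preimage of the tangent plane is given by $w^2=q_2x^2+q_3x+q_4$, with $(q_2,q_3)\neq(0,0)$. If $q_2=0$, then we solve for $x$ and are done.

Suppose that $q_2\neq0$. Among the planes through $\pi(P)$, those that meet $B$ in a smooth curve on which $\pi(P)$ is not an inflection point form a dense open set $U$. By Theorem~\ref{T:GS}(2), we are done unless every plane in $U(k)$ cuts out a curve with an involution fixing $\pi(P)$. Assume that this is so.

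An involution of a smooth plane quartic is induced by a reflection of the plane. The quartic form is even in the coordinate that this reflection negates. By smoothness, the centre of the reflection is not on the curve. Evenness then shows that the centre lies on the tangent line at each fixed point of the curve.

Let $\ell$ be a line over $k$, tangent to $B$ at $\pi(P)$, that lies in a plane of $U$. There are infinitely many such lines, and each lies in infinitely many planes $\Pi\in U(k)$. The reflection of $\Pi$ restricts to an involution of $\ell$ that fixes the point $x=\infty$ and preserves the roots of $q_2x^2+q_3x+q_4$. So its centre is the point $o\in\ell$ with $x=-q_3/(2q_2)$. This point is not on $B$ and does not depend on $\Pi$.

Choose coordinates $y_0,\dots,y_3$ with $o=(1:0:0:0)$ such that
\[
F=\kappa y_0^4+H_2y_0^2+H_3y_0+H_4,\qquad \kappa\neq0,\quad H_i\in k[y_1,y_2,y_3].
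\]
A reflection of $\Pi$ with centre $o$ sends $y_0$ to $-y_0$ plus a linear form in the other coordinates. Since $F$ has no term in $y_0^3$, this linear form is zero. Hence $H_3$ vanishes on infinitely many planes, so $H_3=0$.

Thus $B$ is preserved by a reflection of $\PP^3$ with centre $o$. Different lines $\ell$ give different centres. This contradicts the finiteness of the group of projective automorphisms of a smooth quartic surface \cite[Theorem~1]{MM64}, and proves (1).

\medskip
\noindent\textit{Part (2).}
We use equation \eqref{eq:star}. Call a direction in the affine $(t_1,t_2)$-plane \textit{admissible} if it is rational and $g_4$ does not vanish on it. For an admissible direction, choose affine coordinates $(t,s)$ such that the lines $s=\text{constant}$ have that direction. After adding to $t$ a polynomial in $s$ of degree at most $1$, we have
\begin{equation}\label{eq:slices}
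f=p_2t^2+p_5(s)t+p_8(s),\qquad g=at^4+p_6(s)t^2+p_9(s)t+p_{12}(s),
\end{equation}
with $a\neq0$, $\deg p_5\le1$ and $\deg p_9\le 3$.

For $s_0\in k$, the plane $s=s_0$ passes through $\pi(P)$, and its preimage has an equation \eqref{eq:normal}. Suppose that $p_5(s_0)=0$. We will use two observations.
\begin{itemize}
\item[(a)] If $p_9(s_0)=0$, then $t\mapsto-t$ shows that the plane is symmetric at $\pi(P)$.
\item[(b)] If $p_9(s_0)\neq0$ and $(p_2,p_8(s_0))\neq(0,0)$, then Proposition~\ref{P:cusp} gives a rational point with $w\neq0$.
\end{itemize}
We distinguish three cases according to $f$.

\smallskip
Suppose first that $f$ has degree $2$, with quadratic part $f_2$. The Jacobian determinant $J$ of the binary forms $f_2$ and $g_4$ is nonzero, because the squarefree form $g_4$ is not proportional to $f_2^2$. So infinitely many admissible directions are not zeros of $f_2J$. For such a direction we have $p_2\neq0$. In the coordinates \eqref{eq:slices}, the value $J(1,0)$ is $-4a$ times the coefficient of $s$ in $p_5$. Hence $p_5$ has degree $1$, and has a root $s_0\in k$.

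Different directions give different planes $s=s_0$. By hypothesis one of these is not symmetric at $\pi(P)$. For that plane (a) gives $p_9(s_0)\ne0$, so (b) applies.

\smallskip
Suppose next that $f$ is nonzero of degree at most $1$. Choose a rational direction along which $f$ is constant. If $f$ itself is constant, choose it to be admissible.

If the direction is admissible, then $p_2=p_5=0$ and $p_8=f\neq0$. By (a) and the hypothesis, $p_9$ is not the zero polynomial. So (b) applies for all but finitely many $s_0$.

If the direction is not admissible, then it is a simple root of $g_4$. On a general rational line in this direction, $f$ is a constant $b$ and $g$ is a polynomial $C(t)$ of degree exactly $3$. The projective closure of $w^2=x^3+bx+C(t)$ is a geometrically integral cubic surface. Its four partial derivatives are linearly independent, so it is not a cone. It is smooth at the point at infinity in the $w$-direction. By Lemma~\ref{L:known}(2), it has rational points with $w\neq0$.

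\smallskip
Suppose finally that $f=0$. If $\deg p_9<3$ for an admissible direction, then $g_4$ is even in $t$. That direction is then a fixed point of an involution of $\PP^1$ that permutes the four roots of $g_4$. There are only finitely many such involutions, so $\deg p_9=3$ for infinitely many admissible directions. By (a) and the hypothesis, we can choose one for which $p_9$ has no root in $k$.

The binary cubic form $D(j,e)=e^3p_9(j/e)$ is then not a multiple of the cube of a linear form. It follows that the cubic surface
\[
Y\colon\quad r\,(3n^2+ar^2)=D(j,e)
\]
in $\PP^3$ is not a cone. As in Proposition~\ref{P:cusp}, it is geometrically integral and smooth at the point $r=j=e=0$. So $Y$ is unirational, and so is its affine cone $Z\subset\A^4$.

Over $K=k(Z)$, put $s=j/e$. The equation $w^2=x^3+g(t,s)$ has the form \eqref{eq:cusp} with
\[
b=\beta=\delta=0,\qquad \gamma=\frac{p_6(s)}{2a},\qquad c=p_{12}(s)-a\gamma^2,\qquad d=p_9(s).
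\]
The equation of $Z$ is exactly \eqref{eq:cubic}, so Lemma~\ref{L:identity} applies over $K$. The resulting coefficients are regular on the open set of $Z$ where $e\,p_9(s)\neq0$.

Fix constant values of $e$ and $s$ with $e\,p_9(s)\neq0$. Lemmas~\ref{L:branch} and~\ref{L:poles} give a $\kbar((\eta))$-point of this open set at which $\rho_1\neq0$ and the residual point has $w\neq0$. So the residual point, together with $s$, defines a rational map $Z\dashrightarrow X$ over $k$ along which $w$ is not identically zero. As $Z(k)$ is Zariski dense, $X$ has a rational point with $w\neq0$. This proves (2).
\end{proof}

\begin{remark}\label{R:left}
Our proof uses each hypothesis in Theorem~\ref{T:surfaces}(1). If $p_9=0$, then the cubic surface \eqref{eq:cubic} is reducible. If $p_2=p_8=0$ and $p_9\neq0$, then it is a cone over a curve of genus one. If $p_5\neq0$, then the coefficient of $t$ in \eqref{eq:cusp} involves $x$. In that case $t$ is no longer a polynomial in $x$, $w$ and $\sigma$ on the ambient threefold, and Lemma~\ref{L:identity} is not available.

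In particular, we do not know whether the surface \eqref{eq:normal} with indeterminate coefficients is unirational, nor whether $w^2=x^3+at^4+c$ is. Likewise, Theorem~\ref{T:solids} does not cover the threefolds \eqref{eq:star} for which $f$ and $g$ are invariant under $(t_1,t_2)\mapsto(-t_1,-t_2)$.
\end{remark}

\end{document}
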